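\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hE}{\widehat{\mathbb{E}}_y}
\newcommand{\hP}{\widehat{\mathbb{P}}_y}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\ca}{\mathfrak{c}_a}

\title{On the tail of Brownian multiplicative chaos:\\ thick points and the Liouville reflection coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the right tail of Brownian multiplicative chaos, the scaling limit of the thick points of planar random walk, for every subcritical thickness $a\in(0,2)$. The mass exceeds $u$ with probability asymptotic to a constant times $u^{-2/a}(\log u)^{1/a-1/2}$, and we compute the constant explicitly. In particular, the positive moments are finite exactly below the order $2/a$. The logarithmic factor is absent for Gaussian multiplicative chaos, but the constant still contains the Liouville reflection coefficient. The proof carries the mesoscopic analysis of critical moments of Keating and Wong over to Brownian local times.
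\end{abstract}

\section{Introduction}

\subsection{Thick points of planar Brownian motion}
The study of the sites where a planar random walk spends unusually long goes back to Erd\H{o}s and Taylor \cite{ET}. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} found the growth exponent of the number of these thick points. Beyond the exponent, their number is random to leading order, and it is described by a measure known as Brownian multiplicative chaos.

Let $D\subset\mathbb{C}$ be a bounded simply connected domain whose boundary is a finite union of analytic arcs. We normalise its Green function by
\[
G_D(x,y)=-\log|x-y|+\log\CR(y,D)+o(1),\qquad x\to y,
\]
where $\CR$ is the conformal radius. Let $\wp$ be a Brownian motion started at $x_0\in D$ and stopped on leaving $D$, and let
$L_{y,\epsilon}=\lim_{r\to0}\frac1{2r}\int 1_{\{||\wp_t-y|-\epsilon|\le r\}}dt$
be its local time on a circle. For $a\in(0,2)$, the limit in probability
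\begin{equation}\label{eq:def}
M(dy)=\lim_{\epsilon\to0^+}|\log\epsilon|\,\epsilon^{-a}\,1_{\{L_{y,\epsilon}\ge 2a\epsilon|\log\epsilon|^2\}}\,dy
\end{equation}
exists, has no atoms, and satisfies $\EE[M(dy)]=G_D(x_0,y)\CR(y,D)^a dy$. We write $M(g)=\int g\,dM$.

This measure was constructed for $a<1/2$ by Bass, Burdzy and Khoshnevisan \cite{BBK}, and for all $a<2$ by A\"id\'ekon, Hu and Shi \cite{AHS} and by Jego \cite{J20}. The constructions agree up to deterministic factors \cite{J20}. Jego then proved that $M$ is the scaling limit of the thick points of simple random walk \cite{J23}. Versions for $a=2$ and for the Brownian loop soup appear in \cite{J21} and \cite{ABJL}.

These constructions rest on first moments and (truncated) second moments, which leave open the probability that a path has far more thick points than usual. To our knowledge, neither the tail of $M(D)$ nor the range of its finite moments has been determined for general $a$. We settle both questions here.

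\subsection{Perspective from the Gaussian theory}
Let $X$ be a centred Gaussian field on a bounded planar domain, with covariance $-\log|x-y|+f(x,y)$. Let $M_\gamma=e^{\gamma X-\frac{\gamma^2}{2}\EE[X^2]}dx$ be its Gaussian multiplicative chaos (GMC). Throughout the paper,
\[
\gamma=\sqrt{2a},\qquad p=\frac{4}{\gamma^2}=\frac2a>1 .
\]
Rhodes and Vargas \cite{RV19} found the tail of $M_\gamma$ for the free field, and Wong extended it as follows.

\begin{theorem}[{\cite[Theorem 1]{Wo}}]\label{theo:wong}
Suppose that $f$ is a difference of covariance kernels of continuous Gaussian fields on the closure of the domain. For an open subset $A$ and a continuous $w\ge0$ on $\overline A$,
\[
\lim_{t\to\infty}t^p\,\PP\big(M_\gamma(w1_A)>t\big)=\Big(1-\frac1p\Big)\overline C\int_A w(x)^p e^{2(p-1)f(x,x)}dx .
\]
\end{theorem}

Here $\overline C$ is the unit volume Liouville reflection coefficient. By \cite{KRV,RV19}, its value is
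\begin{equation}\label{eq:refl}
\overline C=\frac{p\,\pi^{p-1}}{(p-1)\Gamma(p)}\left(\frac{\Gamma(1/p)}{\Gamma(1-1/p)}\right)^p .
\end{equation}

Keating and Wong \cite{KW} showed that the same constant governs the divergence of the $p$-th moment of a regularised GMC. They observed that this divergence is collected entirely on mesoscopic scales, so that the Gaussian answer should survive in models which are Gaussian only on those scales. Their prediction for the circular $\beta$-ensemble was recently proved in \cite{CMNN}.

Brownian local times are not of this kind, since a typical small disc is not visited at all. However, the event that $M(D)$ is large forces many visits to some small disc. We shall see that the local time becomes Gaussian there, and that this is enough.

\subsection{Main result}
For continuous $g\ge0$ on $\overline D$, put
\[
\Ia(g)=\int_D g(y)^p\,G_D(x_0,y)\,\CR(y,D)^{2p}\,dy .
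\]

\begin{theorem}\label{theo:main}
Let $a\in(0,2)$ and $p=2/a$. If $g\ge0$ is continuous on $\overline D$ and not identically zero, then
\begin{equation}\label{eq:main}
\PP\big(M(g)>u\big)\overset{u\to\infty}{\sim}\ca\,\Ia(g)\,\frac{(\log u)^{(p-1)/2}}{u^p},
\end{equation}
where
\begin{equation}\label{eq:const}
\ca=\frac{\sqrt p\,(p-1)\,\overline C}{\big(2\pi a^2(2-a)\big)^{(p-1)/2}}
=\frac{p^{3/2}}{\Gamma(p)}\left(\frac{\Gamma(a/2)}{\Gamma(1-a/2)}\right)^{p}\left(\frac{\pi}{2a^2(2-a)}\right)^{(p-1)/2}.
\end{equation}
\end{theorem}

Integrating the tail gives the moments.

\begin{corollary}
For $q>0$, the moment $\EE[M(g)^q]$ is finite if and only if $q<2/a$. At the critical order,
\[
\EE\big[(M(g)\wedge u)^p\big]\overset{u\to\infty}{\sim}\frac{2p}{p+1}\,\ca\,\Ia(g)\,(\log u)^{(p+1)/2}.
\]
\end{corollary}

\paragraph{On simple random walk.}
Run a rate one simple random walk on $\mathbb{Z}^2$ from $\lfloor Nx_0\rfloor$ until it leaves the lattice approximation of $ND$. Let $\mathcal T_N$ be the number of sites where it spends time at least $\frac{2a}{\pi}(\log N)^2$. By \cite[Theorem 1.1]{J23}, the variable $N^{a-2}(\log N)\mathcal T_N$ converges in law to $(\sqrt8e^{\gamma_E})^aM(D)$, where $\gamma_E$ is Euler's constant. The portmanteau theorem therefore gives the following.

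\begin{corollary}
As $u\to\infty$, both the upper and the lower limit in $N$ of $\PP(\mathcal T_N>uN^{2-a}/\log N)$ are asymptotic to
\[
8e^{2\gamma_E}\,\ca\,\Ia(1)\,(\log u)^{1/a-1/2}\,u^{-2/a}.
\]
\end{corollary}

\subsection{Interpretation of results: the logarithmic factor}
Suppose that the local time near a disc of radius $r$ is $S^2$, in suitable units, with $S$ large. The mass of the disc is then about $r^{2+a}S^{1/2}e^{2\sqrt aS}$. For GMC the factor $S^{1/2}$ is absent. Raising the mass to the power $p$ produces $S^{p/2}$, while the law of $S$ carries a factor $S^{-1/2}$ relative to a Gaussian law. The relevant values of $S$ are of order $\log u$, which explains the power in \eqref{eq:main}.

For the loop soup of intensity $\theta$, the same heuristic has $S^{1/2-\theta}$ in place of $S^{1/2}$. It suggests the following statement, which we do not prove.

\begin{conjecture}
The total mass of the loop soup chaos of \cite{ABJL} has tail asymptotic to a constant times $(\log u)^{(1/2-\theta)(p-1)}u^{-p}$.
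\end{conjecture}

The correction vanishes at $\theta=1/2$, where that chaos is known to come from the free field.

\subsection{Main idea}
The argument of \cite{KW} biases the law by the mass at one point and follows the field towards that point. At the exponent $p$, the gain from reaching a given height cancels the exponential cost of doing so. A law of large numbers then ties the height to a mesoscopic scale, and the field around that scale contributes $\overline C$.

We follow this plan without a Cameron--Martin formula or an independent radial part. Their role is played by the martingales $W^b$ of \cite{AHS}, which make a point $b$-thick. The critical cancellation is the relation $p(2+a)=2+2p$. It shows that the $p$-th power of the mass of a small square is comparable to $S^{(p-1)/2}$ times the integral of $W^{2p}$ over the square. We then proceed in three steps.
\begin{enumerate}
\item We stop at the first dyadic squares whose conditional mean mass is of order $\delta u$, and show that mass away from them is irrelevant when $\delta$ is small.
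\item In a stopped square, the path consists of many conditionally independent excursions. Their chaos is close to an explicit GMC, to which Theorem \ref{theo:wong} applies.
\item Under the law tilted by $W^{2p}$, the value of $S$ in the stopped square is asymptotically a deterministic multiple of $\log u$. This lets us sum over the squares.
\end{enumerate}

Size-biasing was introduced for GMC tails in \cite{RV19}. Stopping lines are a standard tool for branching processes \cite{BK}, and our induction on moments is modelled on \cite{KP}. Gaussian behaviour of dense local times appears in \cite{Sz}, and the closest result to the second step is that of Abe and Biskup \cite{AB} for walks run for a multiple of the cover time.

\paragraph{Organisation of the paper.}
Section \ref{sec:prelim} collects facts about excursions, defines the limiting GMC, and proves one-point estimates. Section \ref{sec:proof} treats the moments of order below $p$, constructs the stopping line, and then proves Theorem \ref{theo:main}.

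\section{Preliminaries}\label{sec:prelim}
Constants $c,C$ may change from line to line. They may depend on $a,D,x_0,g$ and on fixed exponents.

\subsection{Excursions in discs}
We call a set \emph{admissible} if it is a finite union of open discs whose closures are disjoint and lie in $D\setminus\{x_0\}$. Let $B$ be an admissible disc with centre $c_B$ and radius $\rho$. We write $\frac12B$ for the closed concentric disc of radius $\rho/2$, and $\nu_B$ for the uniform probability measure on $\partial B\times\partial B$. The Poisson kernel is $P_B(y,x)=(\rho^2-|y-c_B|^2)/|y-x|^2$.

To an excursion in $B$ from $x$ to $z$ we attach the kernel
\[
\psi(y,y')=\frac{|x-z|^2}{2\rho^2}P_B(y,x)P_B(y',z),\qquad \psi(y)=\psi(y,y).
\]
It is positive and harmonic in each variable. The function $\psi(y)$ is $\pi$ times the mean occupation density of a Brownian excursion from $x$ to $z$. It is M\"obius invariant, so $\psi(y)\le2$.

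Let $(\psi_i)$ be the kernels of the excursions of $\wp$ in $B$, and put
\[
\Psi_B=\sum_i\psi_i,\qquad S_B=\sqrt{1+\Psi_B},\qquad \kappa_B(y)=\frac{\sum_i\psi_i(y)^2}{\Psi_B(y)}\le2 .
\]
A single argument always means evaluation on the diagonal. For $b>0$, define
\[
W^b_B(y)=\CR(y,B)^b\sum_{k\ge1}\frac{b^{k-1}}{(k-1)!}\,e_k(y),
\]
where $e_k(y)$ is the $k$-th elementary symmetric function of the numbers $\psi_i(y)$. For an admissible set $U$, these functions are defined component by component. Let $\Fa_U$ be the $\sigma$-field generated by the path with its excursions in $U$ erased and their end points retained. It increases as $U$ shrinks.

\begin{proposition}[{cf.\ \cite[Sections 3 and 5]{AHS}, \cite{J20,J23}}]\label{prop:markov}
Given $\Fa_U$, the excursions in $U$ are independent Brownian excursions with the prescribed end points. For each component $B$ of $U$, the restriction of $M$ to $B$ is a function of the excursions in $B$, and
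\[
\EE[M(A)\mid\Fa_U]=\int_AW_B^a(y)\,dy\qquad\text{for Borel } A\subset B .
\]
\end{proposition}

The first assertion is classical, and the second is visible from \eqref{eq:def}. The formula is the defining property of the measure of \cite{AHS}, written in the normalisation \eqref{eq:def}.

We also need a form of Kac's moment formula. Let $U$ be admissible with $\overline U\subset B$, and consider one Brownian excursion in $B$ with kernel $\psi$. Let $(x_j,z_j)$ be the end points of its excursions in $U$, ordered chronologically. Let $\psi'_j$ be their kernels, extended by zero outside their own disc, and let $\psi_j^\circ$ be the value of $\psi_j'$ at the centre of that disc. Put $T=\sum_j\psi_j'$, and let $\nu_U$ be the sum of $\nu_{B'}$ over the components $B'$ of $U$.

\begin{lemma}\label{lem:kac}
For $k\ge1$ and measurable $F\ge0$,
\begin{equation}\label{eq:kac}
\EE\sum_{j_1<\dots<j_k}F\big((x_{j_l},z_{j_l})_{l}\big)\prod_{l=1}^k\psi^\circ_{j_l}
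=\int F\,\psi(x_1,z_k)\prod_{l=1}^{k-1}G_B(z_l,x_{l+1})\prod_{l=1}^k\nu_U(dx_l,dz_l).
\end{equation}
In particular, let $y,y'$ lie in a component $B'$ and put $\ell=\log\big(\CR(y,B)/\CR(y,B')\big)$. Then, for $0\le\lambda<1/\ell$,
\begin{equation}\label{eq:kac2}
\EE[T(y,y')]=\psi(y,y'),\qquad \EE\prod_j\big(1+\lambda\psi_j'(y)\big)=1+\frac{\lambda\psi(y)}{1-\lambda\ell}.
\end{equation}
The same holds for the whole path $\wp$, with $B$ replaced by $D$ and $\psi(y,y')$ by $G_D(x_0,y)$.
\end{lemma}

\begin{proof}
Take a Brownian motion started at $w\in B\setminus U$ and killed on $\partial B$. By the exit system formula \cite{Ma}, the end points of its excursions in $B'$ have intensity proportional to $G_B(w,x)$ times the boundary Poisson kernel, that is, to $G_B(w,x)|x-z|^{-2}\nu_{B'}(dx,dz)$. After weighting by $\psi^\circ$, the total mass must be the value of $G_B(w,\cdot)$ at the centre of $B'$. The weighted intensity is therefore exactly $G_B(w,x)\nu_{B'}(dx,dz)$.

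Iterate, using the strong Markov property at the end of each marked excursion. This gives \eqref{eq:kac} with $G_B(w,x_1)$ in place of $\psi(x_1,z_k)$, and the same argument applies in $D$. Conditioning on the exit point $z$ multiplies the integrand by $P_B(z_k,z)/P_B(w,z)$. Letting $w$ tend to the boundary gives \eqref{eq:kac}.

Finally, integrating $G_B$ against harmonic measure on $\partial U$ in both variables gives $G_B-G_U$, which equals $\ell$ at $(y,y)$. As $\psi$ is harmonic in each variable, we obtain the first identity in \eqref{eq:kac2}. We also find that the $k$-th elementary symmetric function of the $\psi_j'(y)$ has mean $\psi(y)\ell^{k-1}$, which is the second.
\end{proof}

\subsection{The limiting Gaussian multiplicative chaos}
For a disc $B$ of radius $\rho$, define
\[
h_B(y,y')=\int\frac{|x-z|^2}{2\rho^2}P_B(y,x)P_B(y,z)P_B(y',x)P_B(y',z)\,\nu_B(dx,dz),
\qquad K_B=G_B-\tfrac12h_B .
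\]
The value $h_B(y,y)$ is the mean of $\psi(y)$ when $x$ and $z$ are sampled independently from harmonic measure seen from $y$. Moving $y$ to the centre shows that $h_B(y,y)=1$.

The kernel $K_B$ is positive semidefinite. Indeed, $\pi$ times the occupation measure of an excursion has covariance $(\psi(y,y')+\psi(y',y))G_B(y,y')-\psi(y)\psi(y')$. Dividing by $2\psi(c_B)$ and integrating against $\nu_B$ gives $K_B$.

From now on, $M_\gamma$ is the GMC of the field with covariance $K_\DD$ on the unit disc. For this field $-f(x,y)=-\log|1-x\bar y|+\frac12h_\DD(x,y)$ is the covariance of a smooth field. Thus Theorem \ref{theo:wong} applies in any smaller disc, with
\[
f(x,x)=\log(1-|x|^2)-\tfrac12 .
\]

For a square $Q$, let $3Q$ be the concentric square with three times the side. Let $Q_*$ be the square of side $1/8$ centred at $0$. For continuous $w\ge0$ on $\frac12\DD$, put
\[
H_*(w,t)=\EE\big[M_\gamma(w1_{Q_*});\,M_\gamma(w1_{3Q_*})>t\big],\qquad
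J(w)=\overline C\,e^{1-p}\int_{Q_*}w(x)^p(1-|x|^2)^{2p-2}dx .
\]

\begin{lemma}\label{lem:gauss}
As $t\to\infty$, we have $t^{p-1}H_*(w,t)\to J(w)$, uniformly for $w$ in compact sets. Moreover, $t^{p-1}H_*(w,t)\le C\|w\|_\infty^p$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $Z_1=M_\gamma(w1_{Q_*})$, $Z=M_\gamma(w1_{3Q_*})$ and $Z_2=Z-Z_1$. Then
\[
\EE[Z_1;Z_1>t]\le H_*(w,t)\le\EE[Z;Z>t]-\EE[Z_2;Z_2>t].
\]
Integrate Theorem \ref{theo:wong}, noting that its constant is additive in $A$. Both bounds, multiplied by $t^{p-1}$, tend to $J(w)$. Uniformity follows because $H_*$ is increasing in $w$ and $J$ is continuous. The last claim follows from $H_*(w,t)\le\|w\|_\infty H_*(1,t/\|w\|_\infty)$.
\end{proof}

\subsection{Some estimates}
In this subsection $B,B'$ are admissible discs with $\overline{B'}\subset B$, the point $y$ lies in $B'$, and $\ell$ is as in Lemma \ref{lem:kac}. Part (i) of the next lemma is due to \cite{AHS}.

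\begin{lemma}\label{lem:W}
Fix $b>0$, and write $S=S_B(y)$.
\begin{itemize}
\item[(i)] We have $\EE[W^b_{B'}(y)\mid\Fa_B]=W^b_B(y)$ and $\EE[W_B^b(y)]=G_D(x_0,y)\CR(y,D)^b$.
\item[(ii)] Uniformly over all configurations of end points,
\begin{align}
W_B^b(y)&\asymp\CR(y,B)^b\,(\Psi_B(y)\wedge1)\,S^{1/2}e^{2\sqrt bS},\label{eq:Wsize}\\
W_B^b(y)&\overset{S\to\infty}{\sim}\CR(y,B)^b\Big(\frac{S}{4\pi b^{3/2}}\Big)^{1/2}e^{2\sqrt bS-b\kappa_B(y)/2}.\label{eq:Wasymp}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_B(b)=\CR(y,B)^{-b}W_B^b(y)$. Its Laplace transform at $s$ is $\prod_i(1+\psi_i(y)/s)-1$. By \eqref{eq:kac2}, the functions $\EE[\Phi_{B'}(b)\mid\Fa_B]$ and $e^{b\ell}\Phi_B(b)$ have the same Laplace transform for $s>\ell$. The first is increasing and the second continuous, so they agree for all $b>0$. The unconditional identity is proved in the same way.

For (ii), write $\Psi=\Psi_B(y)$. The ratio $k!\,e_k/\Psi^k$ is the probability that $k$ independent samples from the law $(\psi_i(y)/\Psi)_i$ are distinct. The atoms of this law are at most $2/\Psi$. Poisson approximation for the number of equal pairs \cite{AGG} gives
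\[
\frac{k!\,e_k}{\Psi^k}=\exp\Big(-\binom k2\frac{\kappa_B(y)}{\Psi}\Big)+O(k^3\Psi^{-2}).
\]
The weights $b^{k-1}\Psi^k/((k-1)!\,k!)$ sum to $\sqrt{\Psi/b}\,I_1(2\sqrt{b\Psi})$, where $I_1$ is the modified Bessel function. Consecutive weights have ratio $b\Psi/(k(k+1))$, so they concentrate on $k=(1+o(1))\sqrt{b\Psi}$. Since $I_1(x)\sim e^x/\sqrt{2\pi x}$, we obtain \eqref{eq:Wasymp}. For bounded $\Psi$ we have $\Psi\le\Phi_B(b)\le C\Psi$, which completes \eqref{eq:Wsize}.
\end{proof}

We shall use the notation
\[
\phi(S)=S^{1/2}e^{2\sqrt aS},\qquad \zeta(s)=(2+a)s-2-as^2=(s-1)(2-as).
\]
Note that $\zeta(s)>0$ exactly when $1<s<p$.

\begin{lemma}\label{lem:onepoint}
For one excursion in $B$, with $U=B'$, we have
\begin{equation}\label{eq:Tmom}
\EE[T(y)^n]\le n!\,(2+2\ell)^n\psi(y),\qquad n\ge1 .
\end{equation}
For $0\le\lambda<1/(1+\ell)$ and $s,\epsilon>0$,
\begin{align}
\EE\big[e^{\lambda\Psi_{B'}(y)}\mid\Fa_B\big]&\le\exp\Big(\frac{\lambda\Psi_B(y)}{1-\lambda(1+\ell)}\Big),\label{eq:laplace}\\
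\EE\big[\phi(S_{B'}(y))^s\mid\Fa_B\big]&\le C_{s,\epsilon}\,e^{(as^2+\epsilon)\ell}\,\phi(S_B(y))^s .\label{eq:phi}
\end{align}
The last two bounds also hold unconditionally, with $B$ replaced by $D$ and $\Psi_D(y)=G_D(x_0,y)$.
\end{lemma}

\begin{proof}
For $x\in[0,2]$, convexity gives $e^{\lambda x}\le1+x(e^{2\lambda}-1)/2\le1+x\lambda/(1-\lambda)$. By \eqref{eq:kac2},
\[
\EE[e^{\lambda T(y)}]\le1+\frac{\lambda\psi(y)}{1-\lambda(1+\ell)}.
\]
The choice $\lambda=1/(2+2\ell)$ gives \eqref{eq:Tmom}, and a product over the excursions gives \eqref{eq:laplace}. The latter remains true with $S^2=1+\Psi$ in place of $\Psi$ on both sides. Markov's inequality with $1-\lambda(1+\ell)=S_B(y)/(S_B(y)+t)$ now yields
\[
\PP\big(S_{B'}(y)>S_B(y)+t\mid\Fa_B\big)\le e^{-t^2/(1+\ell)} .
\]
Since $\phi(S+t)\le\phi(S)(1+t)^{1/2}e^{2\sqrt at}$ for $S\ge1$, integration in $t$ gives \eqref{eq:phi}.
\end{proof}

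\section{Main proofs}\label{sec:proof}

\subsection{Warm-up: moments below the critical order}

\begin{lemma}\label{lem:mom}
Let $0<q<p$ and $m=q\vee1$. For an admissible disc $B$ of radius $\rho$ and a Borel set $A\subset\frac12B$,
\begin{equation}\label{eq:mom}
\EE[M(A)^q\mid\Fa_B]\le C\rho^{(2+a)q}\Big(\rho^{-2}\int_A\phi(S_B(y))^m dy\Big)^{q/m}.
\end{equation}
If $A,A'\subset\frac12B$ are at distance at least $\rho/16$, then
\begin{equation}\label{eq:two}
\EE[M(A)M(A')^q\mid\Fa_B]\le C\Big(\rho^{2+a}\sup_{y\in\frac12B}\phi(S_B(y))\Big)^{1+q}.
\end{equation}
Finally, $\EE[M(A)M(A')^q]<\infty$ for disjoint compact sets $A,A'\subset D\setminus\{x_0\}$.
\end{lemma}

\begin{proof}
For $q\le1$, the bound \eqref{eq:mom} follows from Jensen's inequality, Proposition \ref{prop:markov} and \eqref{eq:Wsize}.

Suppose that \eqref{eq:mom} holds for some $q$, and put $s=1+q$. Let $B_1,B_2$ be discs of radius $\rho'$ with disjoint closures contained in $B$, and let $A_i\subset\frac12B_i$. Given $\Fa_{B_1\cup B_2}$, the masses $M(A_1)$ and $M(A_2)$ are independent. By \eqref{eq:mom} for the exponents $1$ and $q$, and the inequalities of H\"older and Young,
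\[
\EE[M(A_1)M(A_2)^q\mid\Fa_{B_1\cup B_2}]\le C(\rho')^{(2+a)s-2}\sum_{i=1,2}\int_{A_i}\phi(S_{B_i})^s .
\]
Then \eqref{eq:phi} gives
\begin{equation}\label{eq:pair}
\EE[M(A_1)M(A_2)^q\mid\Fa_B]\le C\rho^{(2+a)s-2}(\rho'/\rho)^{\zeta(s)-\epsilon}\int_{A_1\cup A_2}\phi(S_B)^s .
\end{equation}
Covering $A$ and $A'$ by boundedly many small discs proves \eqref{eq:two} for this $q$. The unconditional form of \eqref{eq:phi} proves the last claim in the same way.

It remains to deduce \eqref{eq:mom} for the exponent $s$ when $s<p$. Put $\rho_k=2^{-k}\rho$ and $A^k(y)=\{y'\in A:\rho_k/2<|y-y'|\le\rho_k\}$. As $M$ has no atoms,
\[
M(A)^s\le C\sum_{k\ge0}(k+1)^{2q}\int_AM(A^k(y))^q\,M(dy).
\]
For each $k$, cut $A$ by a square grid of mesh $\rho_k/20$. Surround each cell by the concentric disc of radius $\rho_k/10$. The $k$-th integral is at most a constant times a sum of products $M(A_1)M(A_2)^q$ to which \eqref{eq:pair} applies, and each cell occurs boundedly often. Hence
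\[
\EE[M(A)^s\mid\Fa_B]\le C\sum_{k\ge0}(k+1)^{2q}2^{-k(\zeta(s)-\epsilon)}\;\rho^{(2+a)s-2}\int_A\phi(S_B)^s .
\]
The series converges for $\epsilon<\zeta(s)$. Induction on $\lceil q\rceil$ completes the proof.
\end{proof}

\subsection{The stopping line}
Until Section \ref{sec:general}, we assume that $g$ has compact support in $D\setminus\{x_0\}$.

For a half-open dyadic square $Q$ with centre $c_Q$ and side $r_Q$, let $B_Q=B(c_Q,8r_Q)$. We replace the subscript $B_Q$ by $Q$. Fix a dyadic $r_0\le1$ so small that $B_Q$ is admissible for every square of side $r_0$ meeting the support of $g$. We call these squares \emph{roots}, and consider only them and their descendants.

We have $3Q\subset\frac12B_Q$. If $Q^-$ is the parent of $Q$, then $\frac12B_Q\subset\frac12B_{Q^-}$ and $B_Q\subset B(c_{Q^-},5r_{Q^-})$. Define
\[
\Theta_Q=r_Q^{2+a}\phi(S_Q(c_Q)),\qquad
\xi_Q=\sup_{(\frac12B_Q)^2}\Big(|S_Q-S_{Q^-}|+r_Q|\nabla(S_Q-S_{Q^-})|\Big),\qquad
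\eta_Q=\xi_Q+\tfrac12\eta_{Q^-},
\]
with $S_{Q^-}=\eta_{Q^-}=0$ for a root. Here $S_Q$ is viewed as a function of two points. These variables are $\Fa_Q$-measurable, and by induction
\begin{equation}\label{eq:osc}
r_Q|\nabla S_Q|\le\eta_Q\qquad\text{on }(\tfrac12B_Q)^2 .
\end{equation}
Thus $\Theta_Q$ measures the mass expected in $Q$, and $\eta_Q$ measures how uneven the local time is around $Q$.

\begin{lemma}\label{lem:xi}
For every $A>0$, we have $\EE[e^{A\xi_Q}\mid\Fa_{Q^-}]\le C_A$, and $\EE[e^{A\xi_Q}]\le C_A$ for a root. If $1<s<p$ and $\mathcal D_n(Q)$ denotes the descendants of $Q$ after $n$ generations, then
\begin{equation}\label{eq:sub}
\EE\Big[\sum_{Q'\in\mathcal D_n(Q)}\Theta_{Q'}^se^{A\eta_{Q'}}\Bigm|\Fa_Q\Big]\le Ce^{-cn}\,\Theta_Q^s\,e^{C\eta_Q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $S=S_{Q^-}(c_Q)$, $S'=S_Q(c_Q)$ and $\Delta=\Psi_Q-\Psi_{Q^-}$. Let $y,y'$ lie on the circle $\partial B(c_Q,6r_Q)$. Given $\Fa_{Q^-}$, the identity \eqref{eq:kac2} shows that
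\[
\Delta(y,y')=\sum_i\big(T_i(y,y')-\psi_i(y,y')\big)
\]
is a sum of independent centred variables. We have $0\le T_i(y,y')\le CT_i(c_Q)$. Expanding the exponential and using \eqref{eq:Tmom}, we find
\[
\EE\big[e^{\lambda|\Delta(y,y')|}\mid\Fa_{Q^-}\big]\le2e^{C\lambda^2S^2},\qquad 0\le\lambda\le c .
\]
By Jensen's inequality, the average $\overline\Delta$ of $|\Delta(y,y')|$ over the two circles obeys the same bound. Consequently $\PP(\overline\Delta>\max(tS,t^2)\mid\Fa_{Q^-})\le2e^{-ct^2}$.

On $(\frac12B_Q)^2$, the Poisson formula in each variable gives $|\Delta|+r_Q|\nabla\Delta|\le C\overline\Delta$. Harnack's inequality gives $S_Q\asymp S'$ and $r_Q|\nabla S_Q|\le CS'$ there, and likewise for $S_{Q^-}$ and $S$. It also gives $\overline\Delta\le C(S+S')^2$. Since $S_Q-S_{Q^-}=\Delta/(S_Q+S_{Q^-})$,
\[
\xi_Q\le\frac{C\overline\Delta}{S+S'}\le C\min\big(\overline\Delta/S,\ \overline\Delta^{1/2}\big).
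\]
Thus $\xi_Q$ has a uniform conditional Gaussian tail. For a root, use $\xi_Q\le CS'$ and the unconditional form of \eqref{eq:laplace}.

For $Q'\in\mathcal D_n(Q)$, the variable $\eta_{Q'}-2^{-n}\eta_Q$ is a combination of later $\xi$'s with total weight at most $2$. By convexity, $\EE[e^{A'\eta_{Q'}}\mid\Fa_Q]\le C_{A'}e^{A'\eta_Q}$ for every $A'$. Now apply H\"older's inequality with an exponent close to $1$ on $\Theta_{Q'}^s$, followed by \eqref{eq:phi} and \eqref{eq:osc}. Each of the $4^n$ terms in \eqref{eq:sub} is at most $C2^{-n(2+\zeta(s)/2)}\Theta_Q^se^{C\eta_Q}$.
\end{proof}

For $y$ in a root, let $Q_0\supset Q_1\supset\cdots$ be the squares containing $y$. We abbreviate the subscript $Q_k$ to $k$, and evaluate $S_k,\Psi_k,W_k^b$ at $y$. For $v\ge2$, let
\[
\tau=\tau_v(y)=\inf\{k:\Theta_k>v\}.
\]
Let $\La_v$ be the family of all the squares $Q_\tau$. They are disjoint, and $\{Q\in\La_v\}\in\Fa_Q$.

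By Lemma \ref{lem:W}(i), there is a law $\hP$ for the sequence of end point configurations whose density up to step $k$ is $W_k^{2p}/\EE[W_k^{2p}]$. For non-negative $\Fa_Q$-measurable functions $F_Q$,
\begin{equation}\label{eq:many}
\EE\sum_{Q\in\La_v}\int_QW_Q^{2p}(y)F_Q(y)\,dy=\int G_D(x_0,y)\CR(y,D)^{2p}\,\hE[F_{Q_\tau}(y);\tau<\infty]\,dy ,
\end{equation}
where the last integral is over the roots.

\begin{lemma}\label{lem:line}
Under $\hP$, almost surely $\tau_v<\infty$ for all $v$, and
\begin{equation}\label{eq:lln}
\lim_{v\to\infty}\frac{S_\tau}{\log v}=\frac{2}{\sqrt a\,(2-a)} .
\end{equation}
For every $A>0$, uniformly in $y$ and $v\ge2$,
\begin{equation}\label{eq:tight}
\Theta_\tau\le ve^{C(1+\eta_\tau)},\qquad \hE\big[e^{A\eta_\tau}+(S_\tau/\log v)^A\big]\le C_A .
\end{equation}
Moreover, there is $v_*\ge2$ such that
\begin{equation}\label{eq:line}
\EE\sum_{Q\in\La_v}\Theta_Q^p\,e^{A\eta_Q}\le C_A(\log v)^{(p-1)/2},\qquad v\ge v_* .
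\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: increments.} We claim that
\begin{equation}\label{eq:hatxi}
\hE[e^{A\xi_k}\mid\Fa_{k-1}]\le C_A\quad(k\ge1),\qquad \hE[e^{A\xi_0}]\le C_A .
\end{equation}
If $\Psi_{k-1}\ge1$, then \eqref{eq:Wsize} gives $W_k^{2p}/W_{k-1}^{2p}\le Ce^{C\xi_k}$, and Lemma \ref{lem:xi} applies. The case $k=0$ is the same. If $0<\Psi_{k-1}<1$, then $\xi_k\le CS_k$ by Harnack's inequality. For a small fixed $\lambda>0$, it follows that
\[
e^{A\xi_k}\,W_k^{2p}/W_{k-1}^{2p}\le C_A\,(e^{\lambda\Psi_k}-1)/\Psi_{k-1},
\]
and \eqref{eq:laplace} applies. By convexity, \eqref{eq:hatxi} also gives $\sup_k\hE[e^{A\eta_k}]\le C_A$.

\textbf{Step 2: drift.} For $b>0$, the ratio $W_k^b/W_k^{2p}$ is a $\hP$-martingale. Put $t_k=-\log r_k$ and $\lambda=2(\sqrt b-\sqrt{2p})$. By \eqref{eq:Wsize}, this ratio is comparable to
\[
\exp\big(\lambda(S_k-\sqrt{2p}\,t_k)-\lambda^2t_k/4\big).
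\]
Taking small $\lambda$ of either sign, we obtain for each $\epsilon>0$
\begin{equation}\label{eq:drift}
\hP\big(|S_{k+n}-S_k-n\sqrt{2p}\log2|>\epsilon n\mid\Fa_k\big)\le C_\epsilon e^{-c_\epsilon n}.
\end{equation}
Let $Y_k=-(2+a)t_k+\log\phi(S_k)$, so that $|Y_k-\log\Theta_k|\le C\eta_k$ by \eqref{eq:osc}. Note that $2\sqrt a\sqrt{2p}=4$. By Borel--Cantelli, almost surely
\[
S_k/t_k\to\sqrt{2p}=2/\sqrt a,\qquad \eta_k/t_k\to0,\qquad (\log\Theta_k)/t_k\to2-a .
\]
This proves that $\tau$ is finite, and gives \eqref{eq:lln}.

By \eqref{eq:drift}, we have $Y_{k+n}-Y_k\ge cn$ outside an event of conditional probability at most $Ce^{-cn}$. Since $Y_0\ge-C$, it follows that $\hP(\tau>n)\le Ce^{-cn}$ for $n\ge C\log v$. Also $S_\tau\le\sum_k\xi_k1_{\{k\le\tau\}}$. The inequalities of Minkowski and Cauchy--Schwarz therefore bound all moments of $S_\tau/\log v$.

\textbf{Step 3: the stopped square.} Apply the last bound on $Y_{k+n}-Y_k$ at the first visit of $Y$ to an interval of length one. It shows that the mean number of visits to any such interval is at most $C$. Hence $\hE\sum_k\chi(Y_k)\le C$, where $\chi(x)=(1+|x-\log v|)^{-2}$.

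Since $\eta_k=\sum_{j=0}^k2^{-j}\xi_{k-j}$, convexity gives
\[
e^{A\eta_k}\le2^{-k-1}+\sum_{j=0}^k2^{-j-1}e^{2A\xi_{k-j}} .
\]
We have $\chi(x+h)\le\chi(x)(1+|h|)^2$ and $|Y_l-Y_{l-1}|\le C(1+\xi_l)$. For $j<k$, the bound \eqref{eq:hatxi} thus yields
\[
\hE\big[e^{2A\xi_{k-j}}\chi(Y_k)\mid\Fa_{k-j-1}\big]\le C_A(j+1)^2\chi(Y_{k-j-1}).
\]
For the remaining two terms use $\chi\le1$. Summing over $j$ and $k$, we get
\begin{equation}\label{eq:green}
\hE\sum_ke^{A\eta_k}\chi(Y_k)\le C_A .
\end{equation}

If $\tau\ge1$, then $\Theta_{\tau-1}\le v<\Theta_\tau$, while $\xi_\tau\le\eta_\tau$ and $\eta_{\tau-1}\le2\eta_\tau$. Therefore
\[
\log(\Theta_\tau/v)+|Y_\tau-\log v|\le C(1+\eta_\tau).
\]
This also holds if $\tau=0$, because then $0<\log v<\log\Theta_0\le C\eta_0$ and $|Y_0|\le C(1+\eta_0)$. The inequality is deterministic, and it implies $e^{A\eta_\tau}\le Ce^{(A+1)\eta_\tau}\chi(Y_\tau)$. Now \eqref{eq:green} completes \eqref{eq:tight}.

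\textbf{Step 4: the critical sum.} If $Q\in\La_v$, then $\phi(S_Q(c_Q))>v$. By Harnack's inequality, $\Psi_Q\ge1$ on $Q$ once $v\ge v_*$. Since $p(2+a)=2+2p$ and $p\sqrt a=\sqrt{2p}$, the bounds \eqref{eq:Wsize} and \eqref{eq:osc} give
\[
\Theta_Q^p\le Ce^{C\eta_Q}\int_QW_Q^{2p}(y)S_Q(y)^{(p-1)/2}dy .
\]
Then \eqref{eq:line} follows from \eqref{eq:many}, \eqref{eq:tight} and Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} for compactly supported weights}
We study the size-biased tail and its local version,
\[
H(u)=\EE[M(g);M(g)>u],\qquad
H(u,v)=\EE\sum_{Q\in\La_v}M(g1_Q)\,1_{\{M(g1_{3Q})>u\}} .
\]

\subsubsection{Pre-processing: mass away from the stopped square}
Let $R_v(y)=M(g1_{D\setminus3Q_\tau})$ if $\tau=\tau_v(y)$ is finite, and $R_v(y)=M(g)$ otherwise.

\begin{lemma}\label{lem:removal}
Fix $q$ with $\max(1,p-1)<q<p$. For $v\ge v_*$,
\[
\EE\int g(y)R_v(y)^q\,M(dy)\le Cv^{1+q-p}(\log v)^{(p-1)/2}.
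\]
\end{lemma}

\begin{proof}
All integrals in $y$ are over the roots. Let $m_k(y)=M(3Q_k\setminus3Q_{k+1})$. As $M$ has no atoms,
\[
R_v(y)\le C\,M(\operatorname{supp}g\setminus3Q_0)+C\sum_{k<\tau}m_k(y).
\]
The first term contributes $O(1)$, by the last claim of Lemma \ref{lem:mom}. If $Q$ is a square of generation $k$, apply \eqref{eq:two} to each of its four children. With \eqref{eq:osc}, this gives
\begin{equation}\label{eq:mk}
\EE\Big[\int_Qm_k(y)^qM(dy)\Bigm|\Fa_Q\Big]\le C\Theta_Q^{1+q}e^{C\eta_Q}.
\end{equation}

We group the indices $k<\tau$ by the size of $\Theta_k\le v$. For $j\ge1$ with $v_j:=e^{-j}v\ge v_*$, let $\Sigma_j(y)$ be the sum of the $m_k(y)$ with $k<\tau$ and $v_j<\Theta_k\le ev_j$. These indices are at least $\sigma=\tau_{v_j}(y)$. Hence $\Sigma_j=0$ if $\sigma=\infty$, and otherwise
\[
\Sigma_j^q\le C\sum_{n\ge0}(n+1)^{2q}\,m_{\sigma+n}^q\,1_{\{\Theta_{\sigma+n}\le ev_j\}} .
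\]
Fix $s\in(1,p)$. Using \eqref{eq:mk}, then \eqref{eq:sub}, and then \eqref{eq:line} with $\Theta_Q>v_j$, we obtain
\begin{align*}
\EE\int\Sigma_j^q\,dM
&\le Cv_j^{1+q-s}\sum_{n\ge0}(n+1)^{2q}\,\EE\sum_{Q\in\La_{v_j}}\sum_{Q'\in\mathcal D_n(Q)}\Theta_{Q'}^se^{C\eta_{Q'}}\\
&\le Cv_j^{1+q-s}\,\EE\sum_{Q\in\La_{v_j}}\Theta_Q^se^{C\eta_Q}
\le Cv_j^{1+q-p}(\log v)^{(p-1)/2}.
\end{align*}
The remaining indices have $\Theta_k\le ev_*$. The same computation, started from the roots with $\sigma=0$, shows that they contribute $O(1)$. Since $1+q>p$, Minkowski's inequality sums the groups as a geometric series.
\end{proof}

\subsubsection{Reduction to Gaussian chaos}
For a square $Q$ with $\Psi_Q>0$, put $\rho=8r_Q$. Let $\mu_Q$ be the measure on $\frac12\DD$ obtained from $\rho^{-2}M(dy)/W_Q^a(y)$ by the change of variable $y=c_Q+\rho x$. Given $\Fa_Q$, its mean is Lebesgue measure.

Only countably many discs and exponents are used below. We may therefore fix regular conditional laws for which the preceding conditional statements hold outside a single null set, and we discard that set.

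\begin{proposition}\label{prop:clt}
Take any sequence of squares $Q$ and realisations of $\Fa_Q$ along which $S_Q(c_Q)\to\infty$ and $\eta_Q$ stays bounded. Then $\kappa_Q\to1$ uniformly on $\frac12B_Q$. Under the conditional laws, for every bounded Borel $\varphi$ on $\frac12\DD$,
\[
\mu_Q(\varphi)\xrightarrow{\ d\ }M_\gamma(\varphi),
\]
and $\mu_Q(\frac12\DD)$ is bounded in $L^s$ for every $s\in(1,p)$.
\end{proposition}

\begin{proof}
We use the coordinate $x$, so that $B_Q$ becomes $\DD$. We drop the subscript $Q$ and write $\Psi_\circ=\Psi(0)$. All expectations are conditional on $\Fa_Q$. The $L^s$ bound follows from \eqref{eq:mom}, \eqref{eq:Wsize} and \eqref{eq:osc}.

\textbf{Step 1: the end points equidistribute.} By \eqref{eq:osc},
\begin{equation}\label{eq:flat}
\Psi(y,y')/\Psi_\circ\to1\qquad\text{uniformly on }(\tfrac12\DD)^2 .
\end{equation}
The left side is the double Poisson integral of the probability measure $\Psi_\circ^{-1}\sum_i\psi_i(0)\delta_{(x_i,z_i)}$. Any weak limit has double Poisson integral equal to $1$ on an open set, hence on $\DD^2$ by analyticity. The limit is therefore $\nu_\DD$. It follows that
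\begin{equation}\label{eq:h}
\Psi_\circ^{-1}\sum_i\psi_i(y)\psi_i(y')\to h_\DD(y,y')\qquad\text{uniformly on }(\tfrac12\DD)^2 .
\end{equation}
In particular $\kappa\to1$.

\textbf{Step 2: a central limit theorem.} Fix a finite union $U$ of discs with disjoint closures in $\frac12\DD$. Let $h_U$ and $K_U$ equal $h_{B'}$ and $K_{B'}$ on each component $B'$, and zero between different components. For $y\in U$, put
\[
X_U(y)=\frac{\Psi_U(y)-\Psi(y)}{\sqrt{2\Psi_\circ}}=\frac{1}{\sqrt{2\Psi_\circ}}\sum_i\big(T_i(y)-\psi_i(y)\big).
\]
The summands are independent and centred. By \eqref{eq:Tmom}, their normalised third absolute moments sum to $O(\Psi_\circ^{-1/2})$. The case $k=2$ of \eqref{eq:kac} gives
\[
\EE[T_i(y)T_i(y')]=\big(\psi_i(y,y')+\psi_i(y',y)\big)(G_\DD-G_U)(y,y')+\EE\sum_j\psi'_{ij}(y)\psi'_{ij}(y'),
\]
where $\psi'_{ij}$ are the kernels of the pieces in $U$ of the $i$-th excursion. By the case $k=1$ and \eqref{eq:flat}, the sum over $i$ of the last term is $(h_U(y,y')+o(1))\Psi_\circ$. Together with \eqref{eq:h}, this shows that the covariance of $X_U$ tends to
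\[
G_\DD-G_U+\tfrac12h_U-\tfrac12h_\DD=K_\DD-K_U .
\]
By Lyapunov's theorem, the finite-dimensional laws of $X_U$ converge to those of a centred Gaussian field $X'$ on $U$ with this covariance. Note that $\EE[X'(y)^2]=\log(\CR(y,\DD)/\CR(y,B'))$ for $y\in B'$.

The sum $\sum_{i,j}\psi'_{ij}(y)^2$ has mean $(1+o(1))\Psi_\circ$ and variance at most $4\sum_i\EE[T_i(y)^2]=O(\Psi_\circ)$. Hence $\kappa_U(y)\to1$ in probability. Also $2\sqrt a\,(S_U(y)-S(y))-\gamma X_U(y)\to0$ in probability. By \eqref{eq:Wasymp},
\[
\frac{W_U^a(y)}{W^a(y)}\longrightarrow e^{\gamma X'(y)-\frac{\gamma^2}{2}\EE[X'(y)^2]}
\]
in finite-dimensional law.

Both sides have mean one, and their second moments are uniformly bounded on compact subsets of $U$, by \eqref{eq:phi} and \eqref{eq:Wsize}. Their integrals against $\varphi$ can therefore be approximated in $L^1$, uniformly along the sequence, by averages over finitely many independent uniform points of a compact subset. It follows that
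\begin{equation}\label{eq:cond}
\EE[\mu(\varphi1_U)\mid\Fa_U]=\int_U\varphi\,\frac{W_U^a}{W^a}\xrightarrow{\ d\ }\int_U\varphi\,e^{\gamma X'-\frac{\gamma^2}{2}\EE[X'^2]} .
\end{equation}

\textbf{Step 3: small scales.} Given a small $\epsilon>0$, choose $U$ so that its discs have radii at most $\epsilon$ and $\frac12\DD\setminus U$ has area at most $\epsilon$. Fix $1<s<\min(2,p)$. For a component $B'$ of radius $\rho'$, apply \eqref{eq:mom} in the concentric disc of radius $2\rho'$, and then \eqref{eq:phi}. This gives $\EE[\mu(B')^s]\le C(\rho')^{2+\zeta(s)/2}$. The restrictions of $\mu$ to the components are independent given $\Fa_U$. By the von Bahr--Esseen inequality \cite{vBE},
\begin{equation}\label{eq:approx}
\EE\big|\mu(\varphi)-\EE[\mu(\varphi1_U)\mid\Fa_U]\big|\le C\epsilon+C\Big(\sum_{B'}(\rho')^{2+\zeta(s)/2}\Big)^{1/s}\le C\epsilon^{c}.
\end{equation}

On $U$, the field with covariance $K_\DD$ can be realised as $X'$ plus independent fields with covariances $K_{B'}$. The right side of \eqref{eq:cond} is then $\EE[M_\gamma(\varphi1_U)\mid X']$. The standard bound $\EE[M_\gamma(B')^s]\le C(\rho')^{2+\zeta(s)}$, see \cite{RV14}, gives the analogue of \eqref{eq:approx} for $M_\gamma$. Letting $\epsilon\to0$ completes the proof.
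\end{proof}

\subsubsection{Summing the reflection coefficients}

\begin{lemma}\label{lem:sum}
We have
\[
\lim_{\delta\to0}\limsup_{u\to\infty}\left|\frac{H(u,\delta u)}{u^{1-p}(\log u)^{(p-1)/2}}-\frac{p}{p-1}\,\ca\,\Ia(g)\right|=0 .
\]
\end{lemma}

\begin{proof}
Let $v=\delta u$. For $Q\in\La_v$ and $y=c_Q+\rho x$ with $\rho=8r_Q$, put
\[
w_Q(x)=\rho^2g(y)W_Q^a(y)/\Theta_Q,\qquad t_Q=u/\Theta_Q .
\]
By \eqref{eq:Wsize}, \eqref{eq:osc} and \eqref{eq:tight},
\[
\|w_Q\|_\infty\le Ce^{C\eta_Q},\qquad \delta^{-1}e^{-C(1+\eta_Q)}\le t_Q\le\delta^{-1}.
\]
Conditioning each term on $\Fa_Q$ gives
\begin{equation}\label{eq:Hsum}
H(u,v)=u^{1-p}\,\EE\sum_{Q\in\La_v}\Theta_Q^pV_Q,\qquad
V_Q=t_Q^{p-1}\,\EE\big[\mu_Q(w_Q1_{Q_*});\mu_Q(w_Q1_{3Q_*})>t_Q\mid\Fa_Q\big].
\end{equation}

\textbf{Step 1: replacing $V_Q$ by $J(w_Q)$.} As $u\to\infty$, we have $S_Q(c_Q)\to\infty$ uniformly over $\La_v$. Fix $\Lambda<\Lambda'$. On $\{\eta_Q\le\Lambda'\}$, the asymptotics \eqref{eq:Wasymp} and $\kappa_Q\to1$ show that $w_Q$ is within $o(1)$ of a fixed constant times
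\[
g(y)(1-|x|^2)^ae^{2\sqrt a(S_Q(y)-S_Q(c_Q))}.
\]
By \eqref{eq:osc}, these functions lie in a compact set that depends only on the bound for $\eta_Q$.

Thus any sequence with $u\to\infty$ and $\eta_Q\le\Lambda'$ has a subsequence along which $w_Q\to w$ uniformly and $t_Q\to t$. By Proposition \ref{prop:clt} and the Cram\'er--Wold device, every limit point of $V_Q$ along it lies between $t^{p-1}H_*(w,t)$ and $t^{p-1}H_*(w,t-)$. Lemma \ref{lem:gauss} now has two consequences for all large $u$.
\begin{itemize}
\item If $\eta_Q\le\Lambda'$, then $V_Q\le Ce^{C\eta_Q}$, with $C$ independent of $\delta$ and $\Lambda'$.
\item If $\eta_Q\le\Lambda$, then $|V_Q-J(w_Q)|\le\epsilon_\Lambda(\delta)$, where $\epsilon_\Lambda(\delta)\to0$ as $\delta\to0$.
\end{itemize}
In all cases, dropping the indicator in $V_Q$ gives $V_Q\le C\delta^{1-p}e^{C\eta_Q}$, and we also have $J(w_Q)\le Ce^{C\eta_Q}$. By \eqref{eq:line}, for large $u$,
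\[
\EE\sum_{Q\in\La_v}\Theta_Q^p\,|V_Q-J(w_Q)|\le C\big(\epsilon_\Lambda(\delta)+e^{-\Lambda}+\delta^{1-p}e^{-\Lambda'}\big)(\log u)^{(p-1)/2}.
\]
The bracket vanishes when we send $\Lambda'\to\infty$, then $\delta\to0$, and then $\Lambda\to\infty$.

\textbf{Step 2: evaluating the sum.} Changing variables back,
\[
\Theta_Q^pJ(w_Q)=\overline C\int_Qg(y)^p\,e^{1-p}\,W_Q^a(y)^p\,\CR(y,B_Q)^{2p-2}dy .
\]
Apply \eqref{eq:Wasymp} with $b=a$ and with $b=2p=p^2a$. Uniformly in $Q\in\La_v$ and $y\in Q$,
\[
e^{1-p}(W_Q^a)^p\,\CR(y,B_Q)^{2p-2}=(1+o(1))\,e^{(p-1)(\kappa_Q-1)}\,p^{3/2}\Big(\frac{S_Q}{4\pi a^{3/2}}\Big)^{(p-1)/2}W_Q^{2p}.
\]
We sum by means of \eqref{eq:many}. Under $\hP$, the variable $\eta_\tau$ is tight by \eqref{eq:tight}, so $\kappa_\tau\to1$ in probability by Proposition \ref{prop:clt}. Moreover $\kappa_\tau\le2$, and $S_\tau/\log v$ satisfies \eqref{eq:lln} with moments bounded uniformly in $y$. By dominated convergence, for fixed $\delta$,
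\[
\EE\sum_{Q\in\La_v}\Theta_Q^pJ(w_Q)\overset{u\to\infty}{\sim}p^{3/2}\,\overline C\Big(\frac{\log u}{2\pi a^2(2-a)}\Big)^{(p-1)/2}\Ia(g).
\]
The right side equals $\frac p{p-1}\ca\Ia(g)(\log u)^{(p-1)/2}$. Together with \eqref{eq:Hsum} and Step 1, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} for compactly supported $g$]
Fix $\epsilon\in(0,1)$. Suppose that $M(g)>u$ and $R_v(y)\le\epsilon u$. Then $\tau_v(y)<\infty$ and $M(g1_{3Q_\tau})>(1-\epsilon)u$. Taking $v=\delta(1-\epsilon)u$, Markov's inequality and Lemma \ref{lem:removal} give
\[
H(u,\delta u)\le H(u)\le H\big((1-\epsilon)u,v\big)+C\epsilon^{-q}\delta^{1+q-p}\,u^{1-p}(\log u)^{(p-1)/2}.
\]
Send $u\to\infty$, then $\delta\to0$, and then $\epsilon\to0$. By Lemma \ref{lem:sum},
\[
H(u)\sim\frac p{p-1}\,\ca\,\Ia(g)\,u^{1-p}(\log u)^{(p-1)/2}.
\]
Since $\PP(M(g)>u)=H(u)/u-\int_u^\infty H(t)t^{-2}dt$, we obtain \eqref{eq:main}. The two expressions in \eqref{eq:const} agree by \eqref{eq:refl}.
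\end{proof}

\subsection{General weights: the boundary and the starting point}\label{sec:general}
Let $A_\rho$ be the set of points of $D$ within distance $\rho$ of $\partial D\cup\{x_0\}$. We claim that
\begin{equation}\label{eq:edge}
\lim_{\rho\to0}\limsup_{u\to\infty}\frac{u^p}{(\log u)^{(p-1)/2}}\,\PP\big(M(A_\rho)>u\big)=0 .
\end{equation}
We use the fact, immediate from \eqref{eq:def}, that the chaos of a path dominates the chaos of a sub-path.

For the boundary, continue $\wp$ until it leaves a disc containing $\overline D$. Apply the case already proved to the longer path. As weight, take a function with values in $[0,1]$ that equals $1$ within distance $\rho$ of $\partial D$ and vanishes beyond distance $2\rho$. The resulting constant tends to zero with $\rho$, because $\partial D$ has zero area.

For the starting point, let $d$ be the diameter of $D$. Let $M'$ be the chaos of a Brownian motion started at $0$ and stopped on leaving $B(0,3d)$, and let $Z$ be its first hitting point of $\{|z|=d\}$. The part of this path from $Z$ until it leaves $D-x_0+Z$ is a translated copy of $\wp$. Hence $M(B(x_0,\rho))$ is stochastically dominated by $M'(\{z:||z|-d|<\rho\})$. This annulus stays away from $0$ and from $\partial B(0,3d)$, and its area is $O(\rho)$. The case already proved applies again, and \eqref{eq:edge} follows.

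Finally, let $g_\rho$ be continuous with compact support in $D\setminus\{x_0\}$, with $0\le g_\rho\le g$ and $g_\rho=g$ outside $A_\rho$. Then
\[
\PP(M(g_\rho)>u)\le\PP(M(g)>u)\le\PP\big(M(g_\rho)>(1-\epsilon)u\big)+\PP\big(\|g\|_\infty M(A_\rho)>\epsilon u\big).
\]
Send $u\to\infty$, then $\rho\to0$, and then $\epsilon\to0$. Since $\Ia(g_\rho)\to\Ia(g)$, this completes the proof of Theorem \ref{theo:main}. \qed

\end{document}
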